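# Gumbel fluctuations of extreme principal minors of Wishart and deformed GOE matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dong, Jiang, Pham and Yao found the first-order limit of the largest eigenvalue among all $k\times k$ principal minors of a deformed GOE matrix, and left its limiting distribution open. We prove that this distribution is Gumbel for every fixed $k$ and every diagonal variance $a\ge0$, with explicit centering and scale. For $a>2$ the extremal process converges to a $k$-level Poisson cascade, and the apparently new law found by Jiang and Qi for $k=2$ is a translated Gumbel law. For Wishart matrices built from $p\times n$ sub-Gaussian data, we obtain the Gumbel limit whenever $p/\log n\to\infty$, with the deformed GOE centering whenever $p/(\log n)^3\to\infty$. Both conditions are sharp. For Gaussian data we also give the explicit limit when $p$ is proportional to $\log n$.

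## 1. Introduction

For a symmetric $n\times n$ matrix $A$ and a $p\times n$ data matrix $X$, put
$$M_{n,k}=\max_{|S|=k}\lambda_{\max}(A_S),\qquad T_{n,k}=\max_{|S|=k}\lambda_{\max}\big((X^\top X)_S\big),$$
where $A_S$ is the principal minor indexed by $S$. Two standard applications require the distributions of these maxima.

*Compressed sensing.* The upper restricted isometry constant of $X/\sqrt p$ is $T_{n,k}/p-1$. A law of large numbers locates the number of measurements at which a prescribed constant is reached. A limit law gives the success probability inside the transition window.

*Sparse principal component analysis.* The statistic $T_{n,k}$ tests for a sparse spike in the covariance. Calibrating the test requires its null distribution.

Laws of large numbers were first obtained by Cai, Jiang and Li [5], for Gaussian Wishart matrices and for Gaussian Wigner matrices with diagonal variance $a\le2$. See [11] for non-Gaussian data. Dong, Jiang, Pham and Yao [8] proved that $M_{n,k}/\sqrt{2\log n}$ converges for every fixed $k$ and $a>0$, and computed the limit. They also treated $T_{n,k}$ when $p\asymp\log n$.

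For $k\ge2$, limiting distributions were known in two cases. Feng, Tian, Wei and Yao [9] proved a Gumbel limit for $a=2$, and predicted one for Gaussian Wishart matrices. Jiang and Qi [12] treated $k=2$, for all $a$ and also for Wishart matrices with six moments and $n=o(p^{1/7})$. For $a>2$ they obtained a law that they regarded as non-Gumbel, and asked what happens for $k\ge3$. The problem is raised again in [8, Section 5], where the nesting of extremal minors is identified as the obstacle to Poisson approximation.

Our contributions are as follows; see also Table 1.

- We prove a Gumbel limit for $M_{n,k}$ for all fixed $k$ and all $a\ge0$. The diagonal variance may depend on $n$, so the critical window around $a=2$ is included.
- For constant $a$ we compute the centering explicitly. For $a>2$ we also determine the extremal process.
- We prove the corresponding results for sub-Gaussian Wishart matrices under sharp conditions on $p$. For Gaussian data we reach $p\asymp\log n$ and determine the restricted isometry transition.

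**Table 1.** Gumbel limits for fixed $k$. The scale is explicit in every row.

| Model | Regime | Centering | Result |
|---|---|---|---|
| Gaussian Wigner | $a_n\to a\ge0$ | quantile | Theorem 1 |
| Gaussian Wigner | constant $a\ge0$ | explicit | Theorem 2 |
| Sub-Gaussian Wishart | $p/\log n\to\infty$ | quantile | Theorem 4(i) |
| Sub-Gaussian Wishart | $p/(\log n)^3\to\infty$ | explicit | Theorem 4(ii) |
| Gaussian Wishart | $p/\log n\to\beta\in(0,\infty]$ | explicit | Theorem 5 |

Sections 2 and 3 state the results. Section 4 describes the method and an application, and Section 5 lists what remains open. Sections 6–10 contain the proofs.

**Notation.** Throughout, $k\ge2$ is fixed, and
$$q=\sqrt{2\log n},\qquad b=q-\frac{\log(\sqrt{2\pi}\,q)}{q}.$$
The variable $\mathsf G$ has distribution function $\exp(-e^{-s})$. Matrix norms and distances are Frobenius. "With high probability" means with probability tending to one. Constants $c,C$ do not depend on $n$.

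## 2. Gaussian Wigner matrices

### 2.1 The Gumbel limit

Let $A$ be symmetric with independent entries $A_{ij}\sim N(0,1)$ for $i<j$ and $A_{ii}\sim N(0,a_n)$, where $a_n\to a\in[0,\infty)$.

For $a\le2$, set $\gamma=\sqrt{a+2(k-1)}$ and $\sigma=\gamma/k$. For $a>2$, let $\gamma_1=\sqrt a$, $d_1=2/\sqrt a$ and, as in [8],
$$d_r=\frac{2}{\gamma_{r-1}+\sqrt{\gamma_{r-1}^2+4-a}},\qquad \gamma_r=\gamma_{r-1}+d_r\qquad(r\ge2).\tag{2.1}$$
Define
$$\nu_r=\frac{(a-2)d_r}{2},\qquad \rho_r=\frac2{\gamma_r-\nu_r},\qquad \theta_r=\frac{\gamma_{r-1}-\nu_r}{\gamma_r-\nu_r}\ \ (r\ge2),\qquad \sigma_r=\rho_r\prod_{j=r+1}^k\theta_j,$$
and set $\gamma=\gamma_k$, $\sigma=\sigma_1$ and $\sigma_{k+1}=0$. The $d_r$ are strictly decreasing and $\nu_1<\gamma_1$, so
$$0<\frac{\sigma_r}{\sigma_{r-1}}=\frac{\gamma_{r-1}-\nu_{r-1}}{\gamma_{r-1}-\nu_r}<1\qquad(2\le r\le k).\tag{2.2}$$

In this notation, [8, Theorems 1 and 2] state that $M_{n,k}/q\to\gamma$ in probability for constant $a>0$.

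**Theorem 1.** *Let $m_n=\inf\{t:\mathbb P(M_{n,k}\le t)\ge1/e\}$. Then $m_n/q\to\gamma$ and*
$$\frac q\sigma\,(M_{n,k}-m_n)\Rightarrow\mathsf G.\tag{2.3}$$

### 2.2 Explicit centering and the extremal process

For $x$ uniform on the unit sphere of $\mathbb R^k$, let $K_k$ be the probability that $\sum_{i\in U}x_i^2\le\sqrt{|U|/k}$ for all $U\subset[k]$. For $a>2$, put $c_1=1$ and
$$g_r=\sqrt{1-\frac{ad_r^2}4},\qquad c_r=\frac2{g_r}\prod_{j=2}^{r-1}\Big(\frac{\gamma_r-\nu_j}{\gamma_{r-1}-\nu_j}\Big)^{1/2}\qquad(r\ge2).$$

**Theorem 2.** *If $a_n\equiv a$, then (2.3) holds with*
$$m_n=\begin{cases}\displaystyle\gamma q+\frac\sigma q\log\frac{\big(4k/(2-a)\big)^{(k-1)/2}}{k!\,\sqrt{2\pi k}\;q},&0\le a<2,\\[3mm]\displaystyle\gamma q+\frac\sigma q\log\frac{K_k\,(kq^2)^{(k-2)/2}}{\sqrt2\;k!\,\Gamma(k/2)},&a=2,\\[3mm]\displaystyle\gamma b+\frac1q\sum_{r=1}^k\sigma_r\log\Big[c_r\,\Gamma\Big(1-\frac{\sigma_{r+1}}{\sigma_r}\Big)\Big],&a>2.\end{cases}$$

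The case $a=2$ is due to [9]. We include a proof because we need one that extends to Wishart matrices.

For $a>2$, consider a random rooted tree of depth $k$. The children of each vertex in generation $r-1$ carry the points of an independent Poisson process with intensity $c_re^{-\zeta}d\zeta$. A leaf whose ancestral line carries $\zeta_1,\dots,\zeta_k$ has value $\sum_r\sigma_r\zeta_r$. Let $N(y)$ be the number of leaves with value above $y$.

**Theorem 3.** *Let $a_n\equiv a>2$, and let $N_n(y)$ count the $k$-sets $S$ with $\lambda_{\max}(A_S)>\gamma b+y/q$. Then $N(y)<\infty$ almost surely, and the finite-dimensional distributions of $N_n$ converge to those of $N$.*

Let us compare with the case $k=2$, $a>2$ of [12, Theorem 2.1]. There $\eta=(2+\sqrt a)/(a+\sqrt a)$, which equals $\sigma_2/\sigma_1$, and the limiting distribution function is
$$\int_{\mathbb R}\exp\Big(-\tau-\eta e^{-z}\int_0^\tau\frac{1-e^{-s}}{s^{1+\eta}}\,ds\Big)e^{-y-e^{-y}}dy,\qquad \tau=e^{(y-z)/\eta}.$$
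Put $F(\tau)=e^{-z}\big[\tau^{-\eta}+\eta\int_0^\tau s^{-1-\eta}(1-e^{-s})ds\big]$. Then $F'(\tau)=-\eta e^{-z}\tau^{-1-\eta}e^{-\tau}$, so the integral equals
$$\int_0^\infty(-F')e^{-F}d\tau=e^{-F(\infty)}=\exp\big(-\Gamma(1-\eta)e^{-z}\big).$$
The formula of [12] therefore describes a translated Gumbel law. Its normalization agrees with Theorem 2.

## 3. Results for Wishart matrices

Let $X$ be $p\times n$ with i.i.d. entries distributed as $\xi\sim\mu$. Assume that $\mathbb E\xi=0$, $\mathbb E\xi^2=1$ and $\mathbb Ee^{t_0\xi^2}<\infty$ for some $t_0>0$.

**Theorem 4.** *Put $a=\operatorname{Var}(\xi^2)$ and $A=(X^\top X-pI)/\sqrt p$, so that $M_{n,k}=(T_{n,k}-p)/\sqrt p$.*

*(i) If $p/\log n\to\infty$, the conclusion of Theorem 1 holds.*

*(ii) If $p/(\log n)^3\to\infty$, the conclusions of Theorem 2 and, for $a>2$, of Theorem 3 hold.*

The condition in (i) cannot be weakened for this class of entry laws.

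**Proposition 1.** *If $\xi=\pm1$, $k=2$ and $p=O(\log n)$, then no affine normalization of $T_{n,2}$ has a continuous limiting distribution.*

For Gaussian entries we can go further. Let $\phi(u)=u-1-\log u$, and let $\lambda_n>1$ solve $p\,\phi(\lambda_n)=2k\log n$. If $p/\log n\to\beta<\infty$, write $\lambda=\lim\lambda_n$ and $\psi_\beta(y)=\phi(1+(\lambda-1)y)/\phi(\lambda)$. Put $\psi_\infty(y)=y^2$. With $x$ uniform on the sphere, define
$$K_{k,\beta}=\mathbb P\Big(\psi_\beta\Big(\sum_{i\in U}x_i^2\Big)\le\frac{|U|}k\ \text{ for all }U\subset[k]\Big).$$
By strict convexity of $\psi_\beta$, this event contains a neighborhood of $k^{-1/2}(1,\dots,1)$. Hence $K_{k,\beta}>0$.

**Theorem 5.** *Let $\xi\sim N(0,1)$ and $p/\log n\to\beta\in(0,\infty]$. With $w_n=p(\lambda_n-1)^2/(2\lambda_n)$,*
$$\frac{\lambda_n-1}{2\lambda_n}\,(T_{n,k}-p\lambda_n)-\log\frac{K_{k,\beta}\,w_n^{(k-2)/2}}{k!\,\Gamma(k/2)\sqrt{2\lambda_n}}\Rightarrow\mathsf G.$$

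When $\beta=\infty$, we have $\sqrt p(\lambda_n-1)=\gamma q+(1+o(1))\gamma^2q^2/(3\sqrt p)$ with $\gamma=\sqrt{2k}$. If $p\asymp(\log n)^3$, the second term has order $1/q$, which is the order of the fluctuations. Thus the condition in Theorem 4(ii) is also sharp.

## 4. Proof technique and an application

### 4.1 Proof technique

We assign a *core* to each nearly extremal minor. It is the whole index set if $a<2$, and essentially the index of the largest diagonal entry if $a\ge2$. Nearly extremal minors with different cores rarely intersect. A decoupling lemma then gives $\mathbb P(M_{n,k}\le t)=e^{-\Lambda_t}+o(1)$, where $\Lambda_t$ is the expected number of cores carrying an exceedance of $t$.

Next we move one entry of a core by $O(1/q)$. At every optimizer, the gain in the eigenvalue and the loss in log-likelihood have the same ratio $\sigma/q$. Hence $\Lambda_{t+s\sigma/q}\approx e^{-s}\Lambda_t$, which forces the Gumbel law. This argument never computes $\Lambda_t$, and so it applies throughout the range $p\gg\log n$. The explicit constants come from separate calculations.

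The cost functional, the first-order analysis and the nesting of optimizers come from [8]. Truncating subminors and the constant $K_k$ come from [9]. The decoupling lemma replaces the Chen–Stein bound [2] and rests on a covariance identity of Chatterjee [6]. Poisson cascades, and the localization of partial sums in Section 8, are familiar from generalized random energy models [3, 4, 14]. Zaitsev's Gaussian approximation [16] was applied to maxima of sample covariances in, for example, [15].

### 4.2 An application to compressed sensing

Let $\delta_k=\max_{|S|=k}\|(X^\top X)_S/p-I\|_{\rm op}$. For Gaussian data, [8, Corollary 2] locates the threshold for $\delta_k\le\delta$ at $p\sim2k\log n/\phi(1+\delta)$. The transition in fact takes only $O(1)$ measurements.

**Corollary 1.** *Let $\xi\sim N(0,1)$, $\delta\in(0,1)$ and $\beta=2k/\phi(1+\delta)$. Suppose that*
$$y_n=\tfrac p2\,\phi(1+\delta)-k\log n-\tfrac{k-2}2\log\log n$$
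*is bounded. Then*
$$\mathbb P(\delta_k\le\delta)=\exp\Big\{-\frac{K_{k,\beta}\,e^{-y_n}}{k!\,\Gamma(k/2)\sqrt{2(1+\delta)}}\Big(\frac{\beta\delta^2}{2(1+\delta)}\Big)^{(k-2)/2}\Big\}+o(1).$$

## 5. Discussion and remarks

- The transition at $a=2$ does not change the type of the limit law. It appears in the power of $q$ in the centering and in the clustering described by Theorem 3.
- For varying $a_n$, and for non-Gaussian data with $\log n\ll p=O((\log n)^3)$, we identify the scale and the limit law. We do not give a closed formula for the centering there.
- We do not treat growing $k$. We also do not determine which non-Gaussian laws give a Gumbel limit when $p\asymp\log n$. Proposition 1 shows that some restriction is needed.

## 6. Proof of Theorems 1 and 4(i)

We treat both models together. The *data on $S$* are the entries of $A_S$ in the Wigner model and the columns of $X$ indexed by $S$ in the Wishart model. For each $n$, the data extend to an infinite index set. Their law is invariant under permutations of the indices, and data on disjoint sets are independent.

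### 6.1 The optimizers

Following [8], let
$$\mathcal I_U(B)=\frac1a\sum_{i\in U}B_{ii}^2+\sum_{i<j,\ i,j\in U}B_{ij}^2,\qquad \mathcal K=\{B=B^\top:\mathcal I_U(B)\le|U|\text{ for all }U\subset[k]\}.$$
If $a=0$, we omit the first sum and require matrices in $\mathcal K$ to have zero diagonal. Let $\mathcal O$ be the compact set of maximizers of $\lambda_{\max}$ on $\mathcal K$. Call $\mathcal I_{[r]}-\mathcal I_{[r-1]}$ the $r$th *layer cost*. We use the following result.

**Nesting property** ([8, Proposition 2]). *If $a>2$ and $B\in\mathcal O$, then after a permutation of the indices every layer cost of $B$ equals one.*

For $a>2$, define matrices with positive entries by
$$B^{(1)}=(\sqrt a),\qquad B^{(r)}=\begin{pmatrix}B^{(r-1)}&g_rx^{(r-1)}\\ g_r(x^{(r-1)})^\top&ad_r/2\end{pmatrix},$$
where $x^{(r)}$ is the positive unit top eigenvector of $B^{(r)}$. All their layer costs equal one, and their diagonal entries are strictly decreasing.

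**Lemma 1.** *Let $a>2$.*

*(i) The eigenvalues of $B^{(r)}$ are $\gamma_r,\nu_2,\dots,\nu_r$, and $(x_1^{(r)})^2=\theta_2\cdots\theta_r$.*

*(ii) If a symmetric $r\times r$ matrix $B$ has all layer costs at most one, then $\lambda_{\max}(B)\le\gamma_r$. Equality forces $B=DB^{(r)}D$ for a diagonal sign matrix $D$.*

*(iii) The set $\mathcal O$ consists of the conjugates of $B^{(k)}$ by signed permutation matrices.*

**Proof.** Isolating the square root in (2.1) and squaring gives
$$\gamma_r=\frac1{d_r}+\frac{ad_r}4.\tag{6.1}$$
We prove (i) and (ii) by induction, the case $r=1$ being clear.

On the span of $(x^{(r-1)},0)$ and the last coordinate vector, $B^{(r)}$ acts as $\begin{pmatrix}\gamma_{r-1}&g_r\\g_r&ad_r/2\end{pmatrix}$. By (6.1), $d_r(\gamma_r-ad_r/2)=g_r^2$, so $\gamma_r$ is an eigenvalue. The trace shows that the other one is $\nu_r$. The squared first coordinate $\theta$ of the top eigenvector satisfies $\gamma_{r-1}=\theta\gamma_r+(1-\theta)\nu_r$, so $\theta=\theta_r$. The remaining eigenvalues of $B^{(r-1)}$ are unchanged. This proves (i).

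For (ii), write $B=\begin{pmatrix}C&w\\w^\top&h\end{pmatrix}$, where $\lambda_{\max}(C)\le\gamma_{r-1}$. Then
$$h+w^\top(\gamma_r-C)^{-1}w\le h+\frac{|w|^2}{d_r}\le h+\frac{1-h^2/a}{d_r}\le\frac1{d_r}+\frac{ad_r}4=\gamma_r.$$
By the Schur complement criterion, $\lambda_{\max}(B)\le\gamma_r$, and equality requires equality throughout. In that case $h=ad_r/2$, $|w|=g_r>0$ and $Cw=\gamma_{r-1}w$. The induction hypothesis gives the claim.

Finally, $\mathcal I_U$ is at most the sum of the layer costs indexed by $U$. Hence $B^{(k)}\in\mathcal K$, and (iii) follows from (ii) and the nesting property. ∎

A *core* of a $k$-set is the set itself if $a<2$, and any one-element subset if $a\ge2$. If $a<2$, put $\mathcal O(R)=\mathcal O$. If $a\ge2$, let $\mathcal O(\{i\})$ consist of those $B\in\mathcal O$ with $B_{ii}=\max_jB_{jj}$.

For $e=\{i,j\}$, possibly with $i=j$, write $B_e=B_{ij}$. Let $J_e$ have ones in positions $(i,j),(j,i)$ and zeros elsewhere. Set $v_e=1$ if $i\ne j$ and $v_e=a$ if $i=j$.

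**Lemma 2.** *We have $\max_{\mathcal K}\lambda_{\max}=\gamma$. Moreover, there is $c\in(0,1)$ such that the following hold for every core $R\subset[k]$ and every $B\in\mathcal O(R)$.*

*(i) $\mathcal I_{[k]}(B)=k$, and $\mathcal I_U(B)\le|U|-2c$ for all nonempty $U\not\supset R$.*

*(ii) The top eigenvalue of $B$ is simple. Let $x$ be its unit eigenvector, and take $e=\{1,2\}$ if $a<2$ and $e=R$ if $a\ge2$. Then*
$$|B_e|\ge c,\qquad x^\top J_ex=\sigma B_e/v_e.$$

**Proof.** Suppose $a\le2$. As in [8], the Cauchy–Schwarz inequality gives, for unit $x$,
$$x^\top Bx\le\mathcal I_{[k]}(B)^{1/2}\Big(2+(a-2)\sum_ix_i^4\Big)^{1/2}\le\gamma\big(\mathcal I_{[k]}(B)/k\big)^{1/2}.$$
On $\{\mathcal I_{[k]}\le k\}$, the value $\gamma$ is attained exactly when
$$B=\frac1\sigma\Big(2xx^\top+\frac{a-2}kI\Big),\quad\text{with all }x_i^2=\frac1k\text{ if }a<2.\tag{6.2}$$
If all $x_i^2=1/k$ and $|U|=s$, then $\mathcal I_U(B)=s(a+2s-2)/(a+2k-2)$. Hence this $B$ lies in $\mathcal K$, the maximum is $\gamma$, and (i) holds for $a<2$.

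If $a=2$, then $\mathcal I_U(B)=k(\sum_{j\in U}x_j^2)^2$. When $x_i^2$ is maximal, $i\notin U$ and $|U|=s\ge1$, it follows that
$$\mathcal I_U(B)\le\Big(\frac s{s+1}\Big)^2\mathcal I_{U\cup\{i\}}(B)\le\frac{s^2}{s+1}\le s-\frac12.$$
In both cases (ii) follows from (6.2).

If $a>2$, Lemma 1 lets us take $B=B^{(k)}$ and $R=\{1\}$. For $1\notin U$ we have $\mathcal I_U(B)\le\sum_{r\in U}(1-B_{1r}^2)$, which gives (i). Since $\rho_1=\sqrt a=B_{11}$, we have $\sigma=\sqrt a\,x_1^2$, which gives (ii). ∎

### 6.2 Localization

Put $I_U=\mathcal I_U(A/q)$. For fixed $m$, the matrix $A_{[m]}/q$ satisfies a large deviation principle with speed $\log n$ and rate $\mathcal I_{[m]}$. If $a=0$, the rate is infinite unless the diagonal vanishes.

This is clear in the Wigner model. In the Wishart model it is the moderate deviation principle [7, Theorem 3.7.1]. Indeed, $1\ll q\ll\sqrt p$, and the variables $\xi_i\xi_j-\mathbf 1_{i=j}$, $i\le j$, are centered and uncorrelated, with variances $v_e$ and finite exponential moments near zero.

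Consequently, for sets of bounded size and fixed $x$,
$$\mathbb P(I_U\ge x)\le n^{-x+o(1)},\qquad I_{S\cup S'}\ge I_S+I_{S'}-I_{S\cap S'}.\tag{6.3}$$
The second inequality is immediate from the definition.

**Lemma 3.** *We have $M_{n,k}/q\to\gamma$ in probability. If $t_n/q\to\gamma$ and $\eta>0$, then with high probability every $k$-set $S$ with $\lambda_{\max}(A_S)\ge t_n$ satisfies $\operatorname{dist}(A_S/q,\mathcal O)\le\eta$.*

**Proof.** We follow [8, Theorem 3]. By (6.3) and a union bound, all $k\times k$ principal minors of $A/q$ lie within $o_{\mathbb P}(1)$ of $\mathcal K$. This gives the upper bound and, by compactness, the second assertion.

For the lower bound, take $B\in(1-\varepsilon)\mathcal O$, so that $\mathcal I_U(B)\le|U|-\varepsilon$ for nonempty $U$. Choose $k$ disjoint blocks of $\lfloor n/k\rfloor$ indices. Let $Z$ count the transversals $S$ with $\|A_S/q-B\|<\eta$. Then $\mathbb EZ\ge n^{k-\mathcal I_{[k]}(B)-o(1)}$. By (6.3), pairs of transversals agreeing exactly in the positions $U\ne\varnothing$ contribute at most
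$$n^{2k-|U|-2\mathcal I_{[k]}(B)+\mathcal I_U(B)+C\eta+o(1)}$$
to the variance. Thus $\operatorname{Var}Z/(\mathbb EZ)^2\le n^{-\varepsilon+C\eta+o(1)}$. Taking $\eta\ll\varepsilon$ and then $\varepsilon\to0$ completes the proof. ∎

### 6.3 The Gumbel limit

*Step 1: Counting cores.* Let $E_t^\eta(S,R)$ be the event that
$$\lambda_{\max}(A_S)>t\quad\text{and}\quad\operatorname{dist}(A_S/q,\mathcal O(R))\le\eta.$$
If $a\ge2$, we add a tie-breaking rule. Attach to the indices independent marks $L_j$ with density $e^{-|u|}/2$, and put $\pi_j=A_{jj}+L_j$. For $R=\{i\}$, the event $E_t^\eta(S,R)$ also requires that $|L_j|\le\eta q$ for all $j\in S$ and that $\pi_i>\pi_j$ for all $j\in S\setminus\{i\}$. Define
$$F_t^\eta(R)=\bigcup_{S\supset R}E_t^\eta(S,R),\qquad\Lambda_t^\eta=\sum_R\mathbb P(F_t^\eta(R)).$$

By Lemma 3, the maximizing minor of $A/q$ is within $o_{\mathbb P}(1)$ of $\mathcal O$. If $a\ge2$, its marks are $O_{\mathbb P}(1)$ by independence. By compactness it is then within $o_{\mathbb P}(1)$ of $\mathcal O(\{i\})$, where $i$ is its index with the largest $\pi_i$. Hence $\{M_{n,k}>t\}$ and $\bigcup_RF_t^\eta(R)$ differ by an event of probability $o(1)$, uniformly in $t$.

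Suppose that $E_t^\eta(S,R)$ and $E_t^\eta(S',R')$ both occur, with $R\ne R'$. Then $S\cap S'$ cannot contain both cores. For small $\eta$, Lemma 2(i) therefore verifies the hypotheses of the decoupling Lemma 4 in Section 10. Uniformly in $t$,
$$\mathbb P(M_{n,k}\le t)=\exp(-\Lambda_t^\eta)+o(1).\tag{6.4}$$

*Step 2: Moving the threshold.* Fix $s\in\mathbb R$ and $\varepsilon>0$, and put $t'=t+(s-\varepsilon)\sigma/q$. We claim that for small $\eta$, uniformly in $t$,
$$\Lambda_{t'}^{2\eta}\ge(1-o(1))\,e^{-s-\varepsilon}\Lambda_t^\eta-o(1).\tag{6.5}$$
By symmetry it suffices to consider one core. We partition the sample space into events $H$ as follows.

- If $a<2$, take $R=[k]$ and $e=\{1,2\}$. Use $H=\{\pm A_{12}>0\}$ and $b_H=\pm2/\gamma$.
- If $a\ge2$, take $R=e=\{1\}$. Use $H=\{l\eta\le\pi_1/q<(l+1)\eta\}$ and $b_H=l\eta$, for $l\in\mathbb Z$.

A fixed finite family of these events covers $F_t^\eta(R)$. On $F_t^\eta(R)\cap H$, choose a set $S$ and a matrix $B\in\mathcal O(R)$ witnessing the event. Both $B_e$ and $A_e/q$ are within $3\eta$ of $b_H$.

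Apply Lemma 6 with $u=sv_e/b_H$ and $\tau=\eta$. By Lemma 2(ii), $u$ is bounded uniformly for small $\eta$. Let $\tilde x$ be a unit top eigenvector of $A_S$. As $\eta\to0$, it approaches the top eigenvector of $B$ up to sign, uniformly over $B\in\mathcal O$. So for small $\eta$, on the event $\Omega$ of Lemma 6 and with conditional probability $1-o(1)$, Lemma 2(ii) gives
$$\lambda_{\max}(A'_S)\ge\tilde x^\top A'_S\tilde x>t',\qquad D'\le e^{s+\varepsilon},\qquad\|A'_S-A_S\|\le C/q.$$
If $a\ge2$, also replace $L_1$ by $L_1+A_{11}-A'_{11}$. This preserves every $\pi_j$. In either case, the modified data lie in $F_{t'}^{2\eta}(R)\cap H$.

Given the original and modified matrices, translating $L_1$ by at most $C/q$ changes its density by a factor of at most $e^{C/q}$. Changing measure gives
$$(1-o(1))\,\mathbb P\big(F_t^\eta(R)\cap H\cap\Omega\big)\le e^{s+\varepsilon+C/q}\,\mathbb P\big(F_{t'}^{2\eta}(R)\cap H\big).$$
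Sum over the disjoint events $H$ and multiply by the number of cores, which is at most $n^k$. Since $\mathbb P(\Omega^c)=o(n^{-k})$, we obtain (6.5).

*Step 3: Conclusion.* Combine (6.4) with (6.5), replace $s$ by $s+\varepsilon$, and let $\varepsilon\to0$. Along any subsequence, for any $t_n$, $\kappa>0$ and $s\in\mathbb R$,
$$\limsup\mathbb P(M_{n,k}\le t_n)\le e^{-\kappa}\ \Longrightarrow\ \limsup\mathbb P(M_{n,k}\le t_n+s\sigma/q)\le\exp(-\kappa e^{-s}).\tag{6.6}$$
Taking $t_n=m_n-\varepsilon\sigma/q$ and $\kappa=1$, and letting $\varepsilon\to0$, we find
$$\limsup\mathbb P(M_{n,k}\le m_n+s\sigma/q)\le\exp(-e^{-s}).$$
Suppose that along a subsequence this probability were at most $e^{-\kappa}$ for some $\kappa>e^{-s}$. Then (6.6) with the shift $-s$ would give $\limsup\mathbb P(M_{n,k}\le m_n)<1/e$ along that subsequence. This contradicts the definition of $m_n$, so (2.3) holds. Lemma 3 gives $m_n/q\to\gamma$. ∎

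## 7. Proof of Theorems 2 and 4(ii) for $a\le2$

Let $t=m_n+s\sigma/q$, with $m_n$ as in Theorem 2. We verify the hypotheses of Lemma 5, first for the Wigner model. Below, $A$ denotes a single $k\times k$ minor.

### 7.1 The case $a<2$

By (6.2), there are $2^{k-1}$ maximizers on $\{\mathcal I_{[k]}\le k\}$, and they are conjugate by sign matrices. Suppose $\lambda_{\max}(A)>t$ and $A/q$ is at distance more than $\eta$ from all of them. By compactness, $I_{[k]}\ge k+c(\eta)$ for large $n$. This event has probability $o(n^{-k})$.

Consider the maximizer $B$ with $x=k^{-1/2}(1,\dots,1)$. Put $Z=x^\top Ax$ and $Y=Ax-Zx$. The covariance of $Ax$ is $\chi I+xx^\top$, where $\chi=1-(2-a)/k\in[0,1)$. Hence $Z\sim N(0,\gamma^2/k)$, and $Y$ is a centered Gaussian vector in $x^\perp$ with covariance $\chi I$. Moreover, $A-ZB/\gamma$ is independent of $Z$, determines $Y$, and has a law that does not depend on $n$.

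On $x^\perp$, the matrix $B$ equals $(\gamma-2/\sigma)I$. On the event $\|A/q-B\|\le\eta$, the Schur complement therefore shows that $\lambda_{\max}(A)>t$ is equivalent to
$$Z+(1+O(\eta))\frac{\sigma|Y|^2}{2q}>t.$$
The hazard rate of $Z$ is increasing, and at $t$ it is asymptotic to $q/\sigma$. Thus
$$\mathbb P(Z>t-y)\le\mathbb P(Z>t)\,e^{(1+o(1))qy/\sigma}$$
uniformly in $y\ge0$, with asymptotic equality for $y=O(1/q)$.

Condition on $A-ZB/\gamma$ and apply dominated convergence, which is permitted for small $\eta$ because $\chi<1$. Then let $\eta\to0$. This gives
$$\mathbb P(\lambda_{\max}(A)>t)\sim2^{k-1}\,\mathbb Ee^{|Y|^2/2}\,\mathbb P(Z>t)\sim\Big(\frac{4k}{2-a}\Big)^{(k-1)/2}\frac{n^{-k}e^{-q(t-\gamma q)/\sigma}}{\sqrt{2\pi k}\,q}.$$
So $\binom nk\mathbb P(\lambda_{\max}(A)>t)\to e^{-s}$. Given an exceedance, $I_U\to\mathcal I_U(B)$, and $\mathcal I_U(B)<|U|$ for nonempty proper $U$. Lemma 5 applies with $K=1$.

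### 7.2 The case $a=2$

By the GOE eigenvalue density [1, Theorem 2.5.2], the density of $\lambda_{\max}(A)$ at $u$ is
$$\frac{e^{-u^2/4}}{2^{(k+1)/2}\Gamma(k/2)}\,\mathbb E\prod_{j=1}^{k-1}(u-\lambda'_j)_+,$$
where the $\lambda'_j$ are the eigenvalues of a GOE matrix of order $k-1$. Given $\lambda_{\max}(A)=u$, the other eigenvalues have the law of $(\lambda'_j)$ weighted by this product. It follows that
$$\mathbb P(\lambda_{\max}(A)>t)\sim\frac{(t^2/2)^{(k-2)/2}e^{-t^2/4}}{\sqrt2\,\Gamma(k/2)}\sim\binom nk^{-1}\frac{e^{-s}}{K_k}.$$
Given an exceedance, $A/q=\gamma xx^\top+o_{\mathbb P}(1)$, with $x$ uniform on the sphere. Thus the $I_U$ converge jointly in law to $k(\sum_{i\in U}x_i^2)^2$. Lemma 5 applies with $K=K_k$.

### 7.3 Wishart matrices

The preceding limits hold for every $s$ and are continuous in $s$. Therefore a Gaussian minor has its top eigenvalue within $o(1/q)$ of $t$ with probability $o(n^{-k})$. Under the coupling of Lemma 7, the Wishart and Gaussian exceedance events thus differ by an event of probability $o(n^{-k})$. The conditional limits of the costs agree as well. Lemma 5 gives the same conclusion. ∎

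## 8. Proof of Theorem 3, and of Theorems 2 and 4(ii) for $a>2$

Steps 1–4 concern the Wigner model.

*Step 1: Admissible tuples.* Let $\eta_n\to0$ with $q\eta_n\to\infty$. Call a tuple $(i_1,\dots,i_r)$ of distinct indices *admissible* if, for each $s\le r$:

- the $s$th layer cost of its ordered minor of $A/q$ is at most $1+\eta_n$;
- $|\lambda_{\max}(A_{\{i_1,\dots,i_s\}})/q-\gamma_s|\le\eta_n$.

By Lemma 1(ii) and compactness, this ordered minor is uniformly within $o(1)$ of a sign conjugate of $B^{(r)}$. By Lemmas 1(iii) and 3, we may choose $\eta_n$ so that, with high probability, every set counted by $N_n(y)$ has an admissible ordering. The ordering is unique because the diagonal entries of $B^{(k)}$ are distinct.

For a tuple, put
$$z_r=q\big(\lambda_{\max}(A_{\{i_1,\dots,i_r\}})-\gamma_rb\big),\qquad\zeta_1=\frac{z_1}{\rho_1},\qquad\zeta_r=\frac{z_r-\theta_rz_{r-1}}{\rho_r}.$$
Then $z_k=\sum_r\sigma_r\zeta_r$. Set $z_0=0$.

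*Step 2: Adding one index.* Condition on the minor of an admissible $(r-1)$-tuple, and append a new index. We claim that, uniformly for $|y|\le C\eta_nq^2$,
$$n\,\mathbb P(\zeta_r>y\mid\text{prefix})=c_r\exp\big\{-y+o(1)(1+|y|+|z_{r-1}|)\big\}.\tag{8.1}$$
For $r=1$, this follows from Mills' ratio and $ne^{-b^2/2}\sim\sqrt{2\pi}\,q$.

Let $r\ge2$, and let $\lambda_1\ge\dots\ge\lambda_{r-1}$ be the eigenvalues of the prefix. After division by $q$, they converge to $\gamma_{r-1},\nu_2,\dots,\nu_{r-1}$. Put $t=\gamma_rb+(\theta_rz_{r-1}+\rho_ry)/q$ and $\Delta=t-\lambda_1$. By rotation invariance of the new column and the Schur complement, the event $\zeta_r>y$ becomes
$$Z_1^2>\Delta W,\qquad W=t-\sqrt aZ_0-\sum_{j=2}^{r-1}\frac{Z_j^2}{t-\lambda_j},$$
where the $Z_j$ are independent standard normal variables.

The function $h(w)=e^{w/2}\mathbb P(Z_1^2>w)$ is at most one on $\mathbb R$, and $h(w)\sim\sqrt{2/(\pi w)}$ as $w\to\infty$. Tilting by $e^{-\Delta W/2}$ gives
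$$\mathbb P(Z_1^2>\Delta W)=e^{-Q}\prod_{j=2}^{r-1}\Big(\frac{t-\lambda_j}{\lambda_1-\lambda_j}\Big)^{1/2}\,\widetilde{\mathbb E}h(\Delta W),\qquad Q=\frac{\Delta t}2-\frac{a\Delta^2}8.$$
Under the tilted law, $W$ is distributed as $t-a\Delta/2-\sqrt aZ_0-\sum_{j\ge2}Z_j^2/(\lambda_1-\lambda_j)$ with standard normal $Z_j$. By (6.1), $\Delta W=(1+o(1))g_r^2q^2$ outside an event of tilted probability $o(1/q)$. Hence $\widetilde{\mathbb E}h(\Delta W)\sim\sqrt{2/\pi}/(g_rq)$.

The quantity $Q$ is a quadratic form in $(\lambda_1,t)$. At $(\gamma_{r-1}b,\gamma_rb)$, its value is $b^2/2$ and its gradient is $(b/\rho_r)(-\theta_r,1)$. Therefore
$$Q=\frac{b^2}2+\frac bq\,y+O\Big(\frac{y^2+z_{r-1}^2}{q^2}\Big).$$
Combining these estimates proves (8.1).

Also, $q^2$ times the new layer cost is a $\chi_r^2$ variable, so this cost exceeds $1+\eta_n$ with probability $o(1/n)$. Consequently, uniformly over admissible prefixes with bounded $\zeta$-coordinates and over intervals $V$ in a fixed bounded set,
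$$n\,\mathbb P(\text{the extension is admissible},\ \zeta_r\in V\mid\text{prefix})\to c_r\int_Ve^{-\zeta}d\zeta.\tag{8.2}$$

*Step 3: Tightness of the coordinates.* Fix $\varepsilon>0$. By (8.1), for large $n$ and all $m\in\mathbb Z^r$, the expected number of admissible $r$-tuples with $\zeta\in m+[0,1)^r$ is at most $C\exp(-\sum_sm_s+\varepsilon|m|_1)$. Write $\Sigma_r=\zeta_1+\dots+\zeta_r$. Summing over the boxes that meet $\{\Sigma_r>L+2\varepsilon|\zeta|_1\}$ gives at most $C_\varepsilon e^{-L}$. So outside an event of probability $C_\varepsilon e^{-L}$, every admissible $k$-tuple satisfies
$$\Sigma_r\le H:=L+2\varepsilon|\zeta|_1\qquad(1\le r\le k).$$

Now $z_k=\sum_r(\sigma_r-\sigma_{r+1})\Sigma_r$, and all coefficients are positive by (2.2). If $z_k>y$, it follows that $(\sigma_r-\sigma_{r+1})\Sigma_r\ge y-\sigma_1H$ for each $r$. Hence $|\zeta|_1\le C(|y|+H)$, with $C$ depending only on $a$ and $k$. For $\varepsilon<1/(4C)$ we get $|\zeta|_1\le2C(|y|+L)$.

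Let $N_n^L(y)$ count the admissible $k$-tuples with $z_k>y$ and $|\zeta|_\infty\le L$. We have shown that
$$\lim_{L\to\infty}\limsup_{n\to\infty}\mathbb P\big(N_n(y)\ne N_n^L(y)\big)=0.\tag{8.3}$$
The same first-moment argument applies to the Poisson tree and its truncated count $N^L(y)$. In particular, $N(y)$ is almost surely finite.

*Step 4: Moments.* Expand $\mathbb E\prod_{l=1}^mN_n^L(y_l)$ according to the pattern of coincidences among $m$ tuples. For large $n$, an index cannot occupy different positions in two admissible tuples, because its diagonal entry determines its position. Thus each index has a well-defined level.

Charge each matrix entry appearing in the tuples to its endpoint of higher level. Every index is charged a cost of at least $1-o(1)$. An index that occurs with two different prefixes is charged at least $1+c$, because all entries of $B^{(k)}$ are nonzero. A pattern with $v$ indices in which this happens contributes at most $n^vn^{-v-c+o(1)}\to0$, by (6.3).

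The remaining patterns are rooted forests. In a forest, distinct indices have disjoint layers, and these layers are independent. Applying (8.2) level by level shows that the contribution of a forest converges to
$$\int\prod_wc_{r(w)}e^{-\zeta_w}\,d\zeta_w.$$
Here $r(w)$ is the level of $w$. The domain is given by $|\zeta_w|\le L$ and the $m$ threshold conditions, and its boundary is Lebesgue-null.

By the Poisson factorial moment formula, these integrals sum to $\mathbb E\prod_lN^L(y_l)$. Each $N^L(y)$ is bounded by the $k$th generation of a branching process with Poisson offspring, so it has exponential moments. The method of moments and (8.3) prove Theorem 3.

*Step 5: Wishart matrices.* Step 1 and the bound on non-forest patterns apply without change. The other estimates in Steps 3 and 4 concern $n^v$ times the probability of an event for a single minor of fixed order $v$.

Under the coupling of Lemma 7, outside probability $o(n^{-v})$, every $\zeta_r$ changes by $o(1)$. Admissibility with parameter $\eta_n$ lies between Gaussian admissibility with parameters $\eta_n/2$ and $2\eta_n$. The exceptional event of Step 3 is thus contained in its Gaussian counterpart with $2\eta_n$ and $L-1$. Each forest contribution is squeezed between two Gaussian quantities with the same limit. Hence Theorem 3 also holds in the setting of Theorem 4(ii).

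*Step 6: The maximum of the cascade.* If $(\zeta_i)$ is a Poisson process with intensity $ce^{-\zeta}d\zeta$ and the $V_i$ are independent i.i.d. marks, then
$$\mathbb P\big(\max_i(\zeta_i+V_i)\le y\big)=\exp\big(-ce^{-y}\,\mathbb Ee^{V_1}\big).$$
Also $\mathbb Ee^{u\mathsf G}=\Gamma(1-u)$ for $u<1$. By (2.2) and backward induction on the generation, the largest leaf value has the law of
$$\sigma_1\mathsf G+\sum_{r=1}^k\sigma_r\log\big[c_r\Gamma(1-\sigma_{r+1}/\sigma_r)\big].$$
Since $\mathbb P(N_n(y)=0)\to\mathbb P(N(y)=0)$, Theorems 2 and 4(ii) follow. ∎

## 9. Proof of Theorem 5, Corollary 1 and Proposition 1

Write $W=X^\top X$.

### 9.1 Proof of Theorem 5

*Step 1: A cost functional.* In this section, put
$$I_U=\frac p{q^2}\operatorname{tr}\phi(W_U/p).$$
We check (6.3). Its second part follows from Koteljanskii's inequality $\det W_{S\cup S'}\det W_{S\cap S'}\le\det W_S\det W_{S'}$; see [10, Section 7.8].

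For $|U|=m$, Bartlett's decomposition [13, Theorem 3.2.14] writes $q^2I_U$ as a sum of independent terms
$$\chi^2_{m(m-1)/2}+\sum_{j=0}^{m-1}p\,\phi(\chi^2_{p-j}/p).$$
By Stirling's formula, the density of $\chi^2_{p-j}/p$ is at most $C\sqrt p\,u^{-1-j/2}e^{-p\phi(u)/2}$. Hence $\mathbb Ee^{\vartheta q^2I_U/2}$ stays bounded as $p\to\infty$, for each $\vartheta<1$. Markov's inequality gives the first part of (6.3).

*Step 2: One minor.* Let $f_p$ be the $\chi_p^2$ density. By the Wishart eigenvalue density [13, Section 3.2], $\lambda_{\max}(W_{[k]})$ has density
$$f_p(u)\,\frac{\sqrt\pi}{\Gamma(k/2)}\,(2u)^{-(k-1)/2}\,\mathbb E\prod_{j=1}^{k-1}(u-\lambda'_j)_+.$$
Here the $\lambda'_j$ are the eigenvalues of a Wishart matrix of order $k-1$ with $p-1$ degrees of freedom. As in Section 7.2, the product also gives the conditional weight of the lower eigenvalues.

Take $t=p\lambda_n+2\lambda_ny/(\lambda_n-1)$ with $y=O(\log\log n)$. Since $w_n\asymp\log n$,
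$$\frac{t-p}{\sqrt p}\to\infty,\qquad\frac p2\,\phi(t/p)=k\log n+y+o(1).$$
The variables $(\lambda'_j-p)/\sqrt p$ have bounded moments. So the expectation above is $(1+o(1))(u-p)^{k-1}$, uniformly for $u\ge t$. The resulting approximate density has logarithmic derivative $-(1+o(1))(u-p)/(2u)$. Using $f_p(t)\sim e^{-p\phi(t/p)/2}/(\lambda_n\sqrt{4\pi p})$ and integrating, we obtain
$$\mathbb P(\lambda_{\max}(W_{[k]})>t)\sim\frac{w_n^{(k-2)/2}}{\Gamma(k/2)\sqrt{2\lambda_n}}\;n^{-k}e^{-y}.$$

Given this event, $W_{[k]}/p=I+(\lambda_n-1)(xx^\top+o_{\mathbb P}(1))$, where $x$ is uniform by orthogonal invariance. The costs $I_U$ therefore converge jointly in law to $k\psi_\beta(\sum_{i\in U}x_i^2)$. These limits have no atoms for nonempty proper $U$. Lemma 5 with $K=K_{k,\beta}$ completes the proof. ∎

### 9.2 Proof of Corollary 1

By (6.3) and a union bound, every eigenvalue $u$ of every $k\times k$ principal minor of $W/p$ satisfies $\phi(u)\le\phi(1+\delta)+o_{\mathbb P}(1)$. Since $\phi(1-\delta)>\phi(1+\delta)$, all these eigenvalues exceed $1-\delta$ with high probability. Hence
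$$\mathbb P(\delta_k\le\delta)=\mathbb P\big(T_{n,k}\le p(1+\delta)\big)+o(1).$$
Taylor expansion gives
$$\frac{\lambda_n-1}{2\lambda_n}\,p(1+\delta-\lambda_n)=\frac{k-2}2\log\log n+y_n+o(1),\qquad w_n\sim\frac{\beta\delta^2\log n}{2(1+\delta)}.$$
Now apply Theorem 5. ∎

### 9.3 Proof of Proposition 1

Here $T_{n,2}=p+V$, where $V=\max_{i<j}|W_{ij}|$. The $W_{ij}$ are pairwise independent sums of $p$ random signs. Put $m(t)=\binom n2\mathbb P(|W_{12}|\ge t)$, and let $t_*$ be the largest integer with $m(t_*)\ge4$. Chebyshev's inequality gives $\mathbb P(V<t_*)\le1/4$.

The binomial lower bound $\mathbb P(|W_{12}|\ge cp)\ge(p+1)^{-1}e^{-2c^2p-8}$ and the assumption $p=O(\log n)$ show that $t_*\ge cp$ for some small $c>0$. For $t\ge cp$ in the support of $W_{12}$,
$$\frac{\mathbb P(W_{12}=t+2)}{\mathbb P(W_{12}=t)}=\frac{p-t}{p+t+2}\le1-c.$$
Thus $\mathbb P(V\ge t_*+1+2j)\le4(1-c)^j\le1/4$ for a fixed large $j$. With probability at least $1/2$, $V$ therefore takes one of $2j+1$ values. Its law has an atom of mass bounded away from zero, which excludes a continuous limit under any affine normalization. ∎

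## 10. Technical lemmas

In Lemmas 4 and 5, the data, including any marks, are exchangeable and independent on disjoint index sets. The costs $I_U$ satisfy (6.3), with $I_\varnothing=0$.

**Lemma 4 (Decoupling).** *For $k$-sets $S$ and nonempty $R\subset S$, let $E(S,R)$ be determined by the data on $S$, through a rule invariant under relabeling. Suppose that, for some $c\in(0,1)$:*

*(a) $I_S\ge k-c/4$ on $E(S,R)$;*

*(b) $I_{S\cap S'}\le|S\cap S'|-c$ on $E(S,R)\cap E(S',R')$, whenever $R\ne R'$ and $S\cap S'\ne\varnothing$.*

*Put $F_R=\bigcup_{R\subset S\subset[n]}E(S,R)$. Then, uniformly over such families,*
$$\mathbb P\Big(\bigcap_RF_R^c\Big)=\exp\Big(-\sum_R\mathbb P(F_R)\Big)+o(1).$$

**Proof.** Order the sets $R$. Put $f_R=\mathbf 1_{F_R^c}$ and $g_R=\prod_{R'>R}f_{R'}$. Telescoping gives
$$\Big|\mathbb E\prod_Rf_R-\prod_R\mathbb Ef_R\Big|\le\sum_R|\operatorname{Cov}(f_R,g_R)|.$$

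For a function $f$ of the data on $[n]$ and a set $Q\subset[n]$, let $f^Q$ be obtained by replacing each index $i\in Q$ with $i+n$. By independence,
$$\operatorname{Cov}(f,g)=\mathbb Ef(g-g^{[n]})=\sum_{j=1}^n\mathbb Ef\,(g^{[j-1]}-g^{[j]}).$$
Exchanging the indices $j$ and $j+n$ yields the identity of [6]:
$$\operatorname{Cov}(f,g)=\frac12\sum_{j=1}^n\mathbb E\,(f-f^{\{j\}})(g^{[j-1]}-g^{[j]}).$$

If $f_R\ne f_R^{\{j\}}$, then some $E(S,R)$ with $j\in S$ occurs in one of the two labelings. If $g_R^{[j-1]}\ne g_R^{[j]}$, the same is true of some $E(S',R')$ with $j\in S'$ and $R'\ne R$. There are $O(n^{2k-m})$ choices of $(S,R,S',R',j)$ with $|S\cap S'|=m\ge1$, and four pairs of labelings for each.

After relabeling, the cores remain distinct, and the two $k$-sets meet in a set $U$ with $|U|\le m$. By (a), (b) and (6.3), the joint probability is at most $n^{-2k+|U|-c/2+o(1)}$ if $U\ne\varnothing$, and at most $n^{-2k+c/2+o(1)}$ if $U=\varnothing$. The sum of the absolute covariances is therefore at most $n^{-c/2+o(1)}$.

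Finally, $\max_R\mathbb P(F_R)\le n^{k-1}n^{-k+c/4+o(1)}\to0$. Hence $\prod_R(1-\mathbb P(F_R))=\exp(-\sum_R\mathbb P(F_R))+o(1)$. ∎

**Lemma 5.** *Suppose that $\binom nk\mathbb P(\lambda_{\max}(A_{[k]})>t_n)\to\kappa\in(0,\infty)$. Suppose also that, conditionally on this event, $(I_U)_{U\subset[k]}\Rightarrow(I_U^\infty)$, where $I_{[k]}^\infty=k$ and $\mathbb P(I_U^\infty=|U|)=0$ for all nonempty proper $U$. Then*
$$\mathbb P(M_{n,k}\le t_n)\to e^{-\kappa K},\qquad K=\mathbb P\big(I_U^\infty<|U|\text{ for all nonempty proper }U\big).$$

**Proof.** Fix $c\in(0,1)$. Let $E(S,S)$ be the event that $\lambda_{\max}(A_S)>t_n$, $I_S\ge k-c/4$, and $I_U\le|U|-c$ for all nonempty proper $U\subset S$. Let $\varepsilon(c)$ be the probability that $|I_U^\infty-|U||\le c$ for some such $U$. Then $\varepsilon(c)\to0$ as $c\to0$.

Lemma 4 applies to these events. By the portmanteau theorem, all limit points of $\sum_S\mathbb P(E(S,S))$ lie within $\kappa\varepsilon(c)$ of $\kappa K$.

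With high probability, no set of size at most $k$ has $I_U>|U|+c$. On that event, an exceedance outside $E(S,S)$ has either $I_S<k-c/4$ or $|I_U-|U||\le c$ for some nonempty proper $U\subset S$. The expected number of such exceedances is at most $\kappa\varepsilon(c)+o(1)$. Let $c\to0$. ∎

**Lemma 6 (Shifting one entry).** *Work in either model of Section 6. Fix $e=\{i,j\}$ with $v_e>0$, and fix $u\in\mathbb R$ and $\tau>0$. There is a randomized modification of the data, with resulting matrix $A'$, whose law has a density with respect to the original law. Let $D'$ be this density evaluated at the modified data.*

*There is also an event $\Omega$, determined by the original data, with $\mathbb P(\Omega^c)=o(n^{-k})$ and the following property. Given the original data, the conditional probability of*
$$\Big\|A'_S-A_S-\frac uqJ_e\Big\|\le\frac\tau q\quad\text{and}\quad\log D'\le\frac{uA_e}{v_eq}+\tau$$
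*tends to one, uniformly on $\Omega$ and over $k$-sets $S\supset e$. Diagonal entries indexed outside $e$ are unchanged.*

**Proof.** In the Wigner model, take $A'=A+uJ_e/q$ and $\Omega=\{|A_e|\le Cq\}$ with $C$ large. The Gaussian density ratio gives the claim.

In the Wishart model, we may assume $u\ne0$. Let $\omega_1,\dots,\omega_p$ be the rows of $X$. For $f=\{l,m\}$, put $h_f(\omega)=\omega(l)\omega(m)-\mathbf 1_{l=m}$. Then
$$A_f=p^{-1/2}\sum_\alpha h_f(\omega_\alpha),\qquad\mathbb Eh_eh_f=v_e\mathbf 1_{e=f}.$$
Choose a bounded centered function $\tilde h$ of the coordinates in $e$ with $\|\tilde h-h_e\|_{L^2}\le\tau'$, where $\tau'$ is small. Put $H=\|\tilde h\|_\infty$ and
$$\epsilon=\frac{|u|H}{v_eq\sqrt p}.$$
Since $p/\log n\to\infty$, we have $\epsilon p\to\infty$. Also $\epsilon^2p\to0$.

Independently in each row, with probability $\epsilon$, replace the coordinates in $e$ by a fresh sample from $(1+\operatorname{sgn}(u)\tilde h/H)\mu^{\otimes e}$. The modified rows $\omega'_\alpha$ are i.i.d., and
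$$D'=\prod_{\alpha=1}^p\Big(1+\frac{u\,\tilde h(\omega'_\alpha)}{v_eq\sqrt p}\Big).$$

Let $\Omega$ be the event on which both of the following hold.

1. We have $|p^{-1/2}\sum_\alpha\tilde h(\omega_\alpha)-A_e|\le k\tau'q$.
2. For every $k$-set $S$, the empirical law of the rows restricted to $S$ is within $\epsilon'_n$ of $\mu^{\otimes k}$ in quadratic Wasserstein distance.

The first condition fails with probability at most $n^{-k^2+o(1)}$, by the moderate deviation principle. For the second, any fixed Wasserstein neighborhood contains a neighborhood defined by finitely many bounded continuous functions and the second moment. By Chernoff's bound, the empirical law leaves it with probability at most $Ce^{-cp}$. Since $p/\log n\to\infty$, we can let $\epsilon'_n\to0$ slowly enough that $\mathbb P(\Omega^c)=o(n^{-k})$.

Fix data in $\Omega$, and let $N$ be the number of resampled rows. Then
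$$\log D'\le\frac{uA_e}{v_eq}+C\tau'+2\epsilon N,\qquad\mathbb E(\epsilon N)=\epsilon^2p\to0.$$

For $f\subset S$, write $\sqrt p(A'_f-A_f)=\sum_\alpha\chi_\alpha V_\alpha$. Here the $\chi_\alpha$ are the resampling indicators, and $V_\alpha$ is the change in $h_f$ if row $\alpha$ is resampled. The second condition implies, uniformly on $\Omega$, that the averaged laws of the $V_\alpha$ are asymptotically uniformly integrable, and that
$$\frac1p\sum_\alpha\mathbb EV_\alpha\to\frac{\operatorname{sgn}(u)}H\,\mathbb E\tilde hh_f.$$

Truncate $V_\alpha$ at a level $L$. The truncated part of $(\epsilon p)^{-1}\sum_\alpha\chi_\alpha V_\alpha$ has variance at most $L^2/(\epsilon p)\to0$. The remainder is small in $L^1$ for large $L$. Therefore, in conditional probability and uniformly on $\Omega$,
$$q(A'_f-A_f)\to\frac u{v_e}\,\mathbb E\tilde hh_f=u\mathbf 1_{e=f}+O(\tau').$$
Choosing $\tau'$ small enough completes the proof. ∎

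**Lemma 7.** *Assume $p/(\log n)^3\to\infty$ and fix $m$. The Wishart minor $A_{[m]}$ can be coupled with a Gaussian Wigner matrix $\widehat A$ of diagonal variance $a$ so that, for some $\epsilon_n\to0$ and every $C$,*
$$\mathbb P\big(\|A_{[m]}-\widehat A\|>\epsilon_n/q\big)=o(n^{-C}).$$

**Proof.** We use Zaitsev's theorem [16, Theorem 1.1], combined with the Strassen–Dudley theorem, in the following form. Suppose that independent centered vectors $Y_\alpha\in\mathbb R^d$ satisfy
$$\big|\mathbb E\langle Y_\alpha,s\rangle^2\langle Y_\alpha,u\rangle^{l-2}\big|\le\tfrac12\,l!\,(\tau|u|)^{l-2}\,\mathbb E\langle Y_\alpha,s\rangle^2$$
for all $s,u\in\mathbb R^d$ and $l\ge3$. Then, for each $x>0$, their sum can be coupled with a centered Gaussian vector of the same covariance so that the distance exceeds $x$ with probability at most $C_de^{-x/(C_d\tau)}$.

Apply this to $Y_\alpha=p^{-1/2}(h_f(\omega_\alpha)/\sqrt{v_f})_{f\subset[m]}$, omitting the diagonal coordinates if $a=0$. The vector $\sqrt p\,Y_\alpha$ has identity covariance and an exponential moment. So the condition holds with $\tau=C/\sqrt p$.

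Take $\epsilon_n=(q^3/\sqrt p)^{1/2}\to0$, and let $x$ be a small constant multiple of $\epsilon_n/q$. The failure probability is at most $Ce^{-cq^2/\epsilon_n}$, which is smaller than any power of $1/n$. ∎
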